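\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\B}{{\mathcal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Borsuk--Ulam Theorem for C*-Algebras]{A Borsuk--Ulam Theorem for C*-Algebras and the Converse of the Homotopy Lifting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
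We prove a Borsuk--Ulam theorem for C*-algebras. It shows that if a separable unital C*-algebra $A$ has no character, then the property of admitting a unital homomorphism from $A$ is lost in some pullback. Hence the two canonical embeddings of $A$ in $A*A$ are homotopic only when $A$ is contractible. We then prove Blackadar's conjecture that $\ell$-open C*-algebras are semiprojective for all locally subhomogeneous C*-algebras, and for all simple nuclear C*-algebras in the UCT class which are stably finite or purely infinite.
\end{abstract}

\maketitle

\section{Introduction}

Borsuk's Homotopy Extension Theorem has a converse, which identifies the Absolute Neighborhood Retracts (ANR's) by the way their maps can be deformed.

\begin{Thm} {\sc [Hanner's Theorem]} \cite{Hanner}, \cite[IV.2]{Hu}
A separable metrizable space $X$ is an ANR if and only if it is locally contractible and every closed subspace of a separable metrizable space has the homotopy extension property for maps into $X$.
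\end{Thm}

Blackadar \cite{Bla} proved the analog of Borsuk's theorem for semiprojective C*-algebras. He called a separable C*-algebra $A$ {\em $\ell$-open} if, for every separable $B$ and closed ideal $I$, the homomorphisms $A\to B/I$ which lift to $B$ form an open set in the point-norm topology. Semiprojective algebras are $\ell$-open, and he conjectured the converse, at least in the finitely generated case. Oyetunbi and Tikuisis \cite{OT} showed that $A$ is $\ell$-open exactly when it satisfies the Homotopy Lifting Theorem and every $\Hom(A,B)$ is locally path-connected. So the conjecture is the C*-version of Hanner's theorem. They proved it for unital commutative algebras.

The noncommutative problem has a difficulty which topology does not see. An $\ell$-open algebra lets one move a homomorphism which is already there, whereas semiprojectivity asks for a homomorphism where there may be none to start from. A space has constant maps, but a C*-algebra need not have a character or any finite-dimensional representation. For the compact operators or the Jiang--Su algebra, moreover, $K$-theory gives no obstruction.

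We show that the ability to glue homomorphisms forces such representations to exist. The main tool is a Borsuk--Ulam theorem (\ref{BU}). For an arbitrary separable unital C*-algebra $A$ it gives the following.
\begin{enumerate}
\item[(i)] The class of C*-algebras admitting a unital homomorphism from $A$ is closed under pullbacks if and only if $A$ has a character (\ref{Char}).
\item[(ii)] If any two unital homomorphisms from $A$ with the same target are homotopic, then $A$ is contractible (\ref{Contr}).
\end{enumerate}
Its local form shows that exact quasidiagonal $\ell$-open C*-algebras are residually finite-dimensional (\ref{RFD}), and leads to our results on the conjecture.
\begin{enumerate}
\item[(iii)] A locally subhomogeneous C*-algebra, for example an AF, AH or ASH algebra, is $\ell$-open if and only if it is semiprojective (\ref{Converse}).
\item[(iv)] The same holds for simple nuclear C*-algebras in the UCT class which are stably finite or purely infinite (\ref{Simple}).
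\end{enumerate}
No finite generation is assumed. We do not settle the conjecture in general.

For the Cuntz--Toeplitz algebra, (i) is the negative answer to the question of Blanchard, Rohde and R{\o}rdam \cite{BRR} on pullbacks of properly infinite algebras. That case was recently settled in \cite{PI}. A related result is Pagliero's theorem \cite{Pag} that unital embeddings of the Jiang--Su algebra, and of certain other MF algebras, need not be approximately unitarily equivalent. Statements (i) and (ii) require neither isometries nor matrix models in $A$.

Two older ideas lie behind the proof of \ref{BU}. One is the use of a fixed point argument to make all sections of a field of Hilbert spaces vanish somewhere, due to Dixmier and Douady \cite{DD}. The other is the use of Euler classes of line bundles as in \cite{Vil} and \cite{RR}.

\section{Joins}

``Homomorphism'' means ``*-homomorphism.'' Through the end of Section 6, algebras other than ideals are unital, and so are homomorphisms. The zero algebra is allowed as a quotient. We write $\cH=\ell^2$, and inner products are linear in the second variable.

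The {\em join} of homomorphisms $\pi_0:B_0\to C$ and $\pi_1:B_1\to C$ is
$$\{(b_0,\gamma,b_1)\in B_0\oplus C([0,1],C)\oplus B_1:\gamma(0)=\pi_0(b_0),\ \gamma(1)=\pi_1(b_1)\}\ .$$
Cutting the interval in half exhibits it as a pullback of two surjections onto $C$. Their domains are the mapping cylinders of $\pi_0$ and $\pi_1$, into which $B_0$ and $B_1$ map by constant paths.

\begin{Def}
A class $\G$ of unital C*-algebras is a {\em gluing class} if
\begin{enumerate}
\item[(i)] $\B(\cH)\in\G$;
\item[(ii)] whenever $B\in\G$ and there is a homomorphism $B\to B'$, then $B'\in\G$;
\item[(iii)] whenever $B_0,B_1\in\G$, the join of any $B_0\to C\leftarrow B_1$ is in $\G$.
\end{enumerate}
\end{Def}

We need two constructions. For the first, let $p$ be a projection in a C*-algebra $E$, and put $u_\lambda=\lambda p+1-p$ for $\lambda\in\T$. With $S^{2k+1}$ the unit sphere of $\C^{k+1}$, set
$$E_p^{(k)}=\{f\in C(S^{2k+1},E):f(\lambda z)=u_\lambda f(z)u_\lambda^*\text{ for all }\lambda,z\}\ .$$

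\begin{Prop}\label{Sphere}
We have $E_p^{(0)}\cong E$, and $E_p^{(k)}$ is the join of the inclusions
$$E_p^{(k-1)}\to C(S^{2k-1},E)\leftarrow E\ .$$
Thus a gluing class containing $E$ contains every $E_p^{(k)}$.
\end{Prop}

\begin{proof}
The first isomorphism is evaluation at $1$. For the second, write $c_t=\cos\frac{\pi t}2$ and $s_t=\sin\frac{\pi t}2$, and send $f$ to the path $\gamma(t)(w)=f(c_tw,s_t)$. Then $\gamma(0)$ is equivariant and $\gamma(1)$ is constant. The inverse is given by $f(c_tw,s_t\lambda)=u_\lambda\gamma(t)(\bar\lambda w)u_\lambda^*$.
\end{proof}

For the second construction, identify the Calkin algebras of $\cH$ and $\cH\oplus\C$ by $T\mapsto T\oplus0$, and call this algebra $\cQ$. Let $D$ be the join of the quotient maps
$$\B(\cH\oplus\C)\to\cQ\leftarrow\B(\cH)\ .$$
It belongs to every gluing class.

\begin{Prop}\label{NoBound}
If $W$ is a compact smooth manifold with boundary $U(m)$, the inclusion $U(m)\to GL_m(D)$ has no continuous extension to $W$.
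\end{Prop}

\begin{proof}
Suppose $(T_0,\gamma,T_1)$ is an extension. The functions $\gamma(t)\gamma(0)^{-1}$ on $W$ equal $1$ on $\partial W$. They form a path of invertibles, starting at $1$, in the unitization of $C_0(W\setminus\partial W,M_m(\cQ))$. So $\gamma(1)\gamma(0)^{-1}$ lifts to a continuous $S:W\to GL_m(\B(\cH\oplus\C))$ with $S=1$ on $\partial W$. Put
$$R=ST_0(T_1\oplus1)^{-1}\ .$$
The values of $R$ are invertible operators on $\cH^m\oplus\C^m$ which differ from $1$ by compacts, and $R(u)=1\oplus u$ for $u\in\partial W$.

Since $W$ is compact, the compression of $R$ to a large enough finite-dimensional subspace containing $\C^m$ is everywhere invertible. Hence a standard inclusion $U(m)\to GL_N(\C)$ extends over $W$, and so kills the fundamental class in $H_{m^2}(U(m);\Z/2)$. But $U(m)\to U(N)$ is injective on homology \cite[3.D]{Hat}.
\end{proof}

\section{The Borsuk--Ulam Theorem}

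\begin{Thm} {\sc [Borsuk--Ulam Theorem]}\label{BU}
Let $\G$ be a gluing class and $m\geq2$. There is a $B\in\G$ such that for any $f_1,\dots,f_m\in B$ there is a state $\omega$ on $B$ with
$$\omega(f_i^*f_i)=|\omega(f_i)|^2\qquad(1\leq i\leq m)\ .$$
In particular, if the $f_i$ are self-adjoint, $\omega$ is multiplicative on $C^*(1,f_1,\dots,f_m)$.
\end{Thm}

We adjoin to $D$ an orthonormal $m$-frame $\zeta_1,\dots,\zeta_m$ in all possible positions, and look for a position in which $\zeta_1$ is nearly an eigenvector of every $f_i$. A twist by a line bundle will kill the components of $f_i\zeta_1$ along $\zeta_2,\dots,\zeta_m$. The components orthogonal to the frame lie in an infinite-dimensional space, and for these we use \ref{NoBound}.

\begin{proof}
{\em Step 1: the algebra.}
Let $Y$ be the set of unital completely positive maps $D\to M_m$. For $y\in Y$, the minimal Stinespring dilation is a representation $\pi_y$ on a Hilbert space $\cH_y$, with orthonormal vectors $\zeta_1,\dots,\zeta_m$ such that
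$$y(d)_{ij}=\langle\zeta_i,\pi_y(d)\zeta_j\rangle\ .$$
Let $E\subseteq\prod_y\B(\cH_y)$ be generated by the image of $D$ and the elements $e_{ij}$ given in each coordinate by $\xi\mapsto\langle\zeta_j,\xi\rangle\zeta_i$. Put
$$e=\sum_je_{jj}\ ,\qquad p=e-e_{11}\ ,\qquad k=m(m-1)\ ,\qquad B=E_p^{(k)}\ .$$
Then $E\in\G$, so $B\in\G$ by \ref{Sphere}. Fix $f_1,\dots,f_m\in B$ and $\epsilon>0$.

\smallskip

{\em Step 2: reduction to finitely many parameters.}
Let $E_0$ be the *-algebra generated by the same elements as $E$. We have $e_{ij}\pi_y(d)\zeta_l=y(d)_{jl}\zeta_i$. By induction on word length, for $a\in E_0$ we can therefore write $a_y\zeta_1=\sum_j\pi_y(P_j(y))\zeta_j$, where each $P_j$ is a polynomial, with coefficients in $D$, in finitely many of the numbers $y(d)_{il}$.

Approximate the $f_i$ by elements of the algebraic tensor product of $C(S^{2k+1})$ and $E_0$. Let $S\subseteq D$ be a finite-dimensional operator system containing all the elements $d$ which occur. Let $V$ be the real vector space of self-adjoint linear maps $S\to M_m$, and $L\subseteq V$ the affine subspace of unital ones. We obtain continuous functions
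$$P:S^{2k+1}\times L\to M_m(D)\ ,\qquad g=(g_{ij})_{1\leq i\leq m,\,2\leq j\leq m}:S^{2k+1}\times L\to\C^k$$
such that for all $z$ and all $y\in Y$
\begin{align}
\Big\|((1-e)f_i(z))_y\zeta_1-\sum_j\pi_y(P_{ij}(z,y|_S))\zeta_j\Big\|&\leq\epsilon\ ,\label{eqP}\\
|\langle\zeta_j,f_i(z)_y\zeta_1\rangle-g_{ij}(z,y|_S)|&\leq\epsilon\qquad(j\geq2)\ .\label{eqg}
\end{align}
When $z$ is replaced by $\lambda z$, the first term in (\ref{eqP}) is unchanged and the first term in (\ref{eqg}) is multiplied by $\lambda$. Averaging over $\T$, we may assume
$$P(\lambda z,v)=P(z,v)\ ,\qquad g(\lambda z,v)=\lambda g(z,v)\ .$$
So $P$ is a function on $\C P^k\times L$, and $g$ is a section of the sum $\mathcal O(1)^k$ of $k$ hyperplane bundles. Another section is $g_0(z_0,\dots,z_k)=(z_1,\dots,z_k)$, whose only zero in $\C P^k$ is transverse.

\smallskip

{\em Step 3: vectors attached to an invertible matrix.}
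Fix a state $\phi_0$ on $D$, and let $\psi_0=\phi_0\otimes\mathrm{tr}$ on $M_m(D)$, with $\mathrm{tr}$ the normalized trace. There is a norm-continuous map $G\mapsto\psi_G$ from $GL_m(D)$ to the states of $M_m(D)$ with
\begin{equation}\label{eqpsi}
\psi_G(G^*G)>\frac{\|G\|^2}{2m}\ ,\qquad\text{and}\qquad\psi_G=\psi_0\text{ for }G\in GL_m(\C)\ .
\end{equation}
Indeed, the inequality is open in $G$ and convex in the state. It holds with $\psi_0$ on the closed subset $GL_m(\C)$, and with some state at every other $G$. So a partition of unity gives the map.

With $E_{ij}$ the matrix units of $M_m$, define $\Phi_G:D\to M_m$ by
$$\Phi_G(d)_{ij}=\epsilon^2\psi_G(G^*(d\otimes E_{ij})G)\ .$$
The GNS representation of $\psi_G$ has the form $\pi\otimes\id$ for a representation $\pi$ of $D$. Let $w$ be its cyclic vector, and $\xi=(\xi_1,\dots,\xi_m)=\epsilon(\pi\otimes\id)(G)w$. Then
\begin{equation}\label{eqxi}
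\Phi_G(d)_{ij}=\langle\xi_i,\pi(d)\xi_j\rangle\ ,\qquad\|(\pi\otimes\id)(G^{-1})\xi\|=\epsilon\ .
\end{equation}
So $\Phi_G$ is completely positive. If it is unital, then $y=\Phi_G$ lies in $Y$, and we can identify $\cH_y$ with the invariant subspace generated by the $\xi_j$ in such a way that $\zeta_j=\xi_j$. For a scalar matrix $G=\Lambda^{-1}$ we have
\begin{equation}\label{eqscalar}
\Phi_G(d)=\frac{\epsilon^2}m\,\phi_0(d)\,\big((\Lambda^*\Lambda)^{-1}\big)^{T}\ .
\end{equation}

\smallskip

{\em Step 4: a bordism.}
Write $s_+=\max(s,0)$. Let $O$ be the open set of points
$$(s,[z],v,\Lambda)\in[-1,1]\times\C P^k\times L\times M_m$$
at which $\Lambda-s_+P(z,v)$ is invertible in $M_m(D)$, and let $G$ denote the inverse. On $O$ consider the continuous section
$$\Psi=\big(\Phi_G|_S-v\ ,\ (1-s_+)g_0(z)+s_+g(z,v)\big)$$
of $V\oplus\mathcal O(1)^k$. We claim that $\Psi$ has a zero with $s=1$.

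First, the zero set is compact. At a zero, $\Phi_G$ is unital, so $v$ lies in the compact set $Y|_S$. Hence $\|P(z,v)\|\leq M$ for a constant $M$. The $\xi_j$ are orthonormal, so $\|\Lambda\xi\|$ is the Hilbert--Schmidt norm of $\Lambda$, and (\ref{eqxi}) bounds it by $\epsilon+M\sqrt m$. Finally $m=\|\xi\|^2=\epsilon^2\psi_G(G^*G)$, so (\ref{eqpsi}) gives $\|G\|\leq\sqrt2\,m/\epsilon$. Thus the zeros are bounded and have no limit point outside $O$.

For $s\leq0$, the section is smooth and independent of $s$. By (\ref{eqscalar}), its zeros for each such $s$ are given by
$$[z]=[1:0:\dots:0]\ ,\qquad v=\phi_0|_S\cdot1\ ,\qquad\Lambda\in\frac\epsilon{\sqrt m}\,U(m)\ .$$
They are transverse. Indeed, varying $z$ accounts for $\mathcal O(1)^k$, varying $v$ gives all elements of $V$ which vanish at $1$, and $\Lambda\mapsto\Phi_{\Lambda^{-1}}(1)$ is a submersion into the self-adjoint matrices.

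Suppose there is no zero with $s=1$. Choose a relatively compact open neighborhood $N\subseteq O$ of the zero set whose closure misses $s=1$. On the frontier of $N$, $\Psi$ is bounded away from zero. By a uniformly small perturbation, which leaves it unchanged for $s\leq-\frac12$, we can make it smooth and transverse to the zero section on $N$, with no zeros near the frontier \cite[Chs.\ 2--3]{Hir}. Its zeros in $N$ then form a compact manifold $W$, whose boundary is the copy of $U(m)$ at $s=-1$. The map
$$\frac{\sqrt m}\epsilon\,(\Lambda-s_+P):W\to GL_m(D)$$
contradicts \ref{NoBound}. This proves the claim.

\smallskip

{\em Step 5: the state.}
Take a zero $(1,[z],v,\Lambda)$, and put $y=\Phi_G$. Then $y\in Y$, $y|_S=v$ and $g(z,v)=0$. By (\ref{eqxi}), the vector $\sum_j\pi_y(P_{ij}(z,v))\zeta_j$ is within $\epsilon$ of $\sum_j\Lambda_{ij}\zeta_j$, which is killed by $1-e$. So (\ref{eqP}) and (\ref{eqg}) give
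$$\|((1-e)f_i(z))_y\zeta_1\|\leq2\epsilon\ ,\qquad|\langle\zeta_j,f_i(z)_y\zeta_1\rangle|\leq\epsilon\quad(j\geq2)\ .$$
The state $\omega_\epsilon(f)=\langle\zeta_1,f(z)_y\zeta_1\rangle$ on $B$ therefore satisfies
$$0\leq\omega_\epsilon(f_i^*f_i)-|\omega_\epsilon(f_i)|^2\leq(m+3)\epsilon^2\ .$$
Let $\omega$ be a weak-* limit point as $\epsilon\to0$. Self-adjoint $f_i$ then lie in the multiplicative domain of $\omega$.
\end{proof}

\section{Characters, Pullbacks, and Homotopy}

In this section $A$ is any nonzero separable unital C*-algebra, and $\G(A)$ is the class of C*-algebras admitting a homomorphism from $A$.

\begin{Thm} {\sc [Character Theorem]}\label{Char}
The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a character.
\item[(ii)] If $B_0,B_1\in\G(A)$, the pullback of any two surjections $B_0\to C\leftarrow B_1$ is in $\G(A)$.
\item[(iii)] $\G(A)$ is closed under joins.
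\end{enumerate}
\end{Thm}

\begin{proof}
If (i) holds, $\G(A)$ contains all unital C*-algebras, which gives (ii). The description of a join by mapping cylinders shows that (ii) implies (iii).

Assume (iii). Since $A$ has a representation on $\cH$, $\G(A)$ is a gluing class. Let $x_1,x_2,\dots$ be self-adjoint generators of $A$. For each $m$, map $A$ into the algebra of \ref{BU}. We get a state on $A$ which is multiplicative on $C^*(1,x_1,\dots,x_m)$. A weak-* limit point of these states is a character.
\end{proof}

When (ii) fails it fails for separable algebras, since $B_0$ and $B_1$ can be replaced by separable subalgebras which contain the images of $A$ and have the same image in $C$.

\begin{Cor}\label{Contr}
The two canonical embeddings of $A$ in the full unital free product $A*A$ are homotopic if and only if $A$ is contractible, i.e.\ $\id_A$ is homotopic to a homomorphism onto $\C1$.
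\end{Cor}

\begin{proof}
Suppose the embeddings are homotopic. Then any two homomorphisms from $A$ with the same target are homotopic, so $\G(A)$ is closed under joins. By \ref{Char} there is a character $\chi$, and $\id_A$ is homotopic to $\chi(\cdot)1$. Conversely, if $\id_A$ is homotopic to $\chi(\cdot)1$, so are both embeddings.
\end{proof}

The next result is the case of Blackadar's conjecture in which no closeness is needed for lifting.

\begin{Cor}
Suppose every homomorphism $A\to B/I$ lifts to $B$ as soon as one of them does. Then $A$ is projective in the unital category.
\end{Cor}

\begin{proof}
Let $\pi_i:B_i\to C$ be surjections and $\phi_i:A\to B_i$ homomorphisms. Since $\pi_1\circ\phi_1$ lifts to $B_1$, so does $\pi_0\circ\phi_0$. Thus $A$ maps to the pullback. By \ref{Char}, $A$ has a character, and this gives a liftable homomorphism into every $B/I$.
\end{proof}

\section{Gluing Approximate Homomorphisms}

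In this section and the next, $A$ is separable, unital, and $\ell$-open in the category of separable unital C*-algebras. If $A_0$ is $\ell$-open in the sense of the introduction, the algebra $A_0^+$ obtained by adjoining a new unit has this property.

A {\em tuple} in $B$ is a sequence $b=(b_j)$ of self-adjoint elements with $\|b_j\|\leq1/j$, and $\|b-c\|=\sup_j\|b_j-c_j\|$. Tuples lift from quotients. If each $b_j$ is within $\epsilon$ of a C*-subalgebra, functional calculus gives a tuple in that subalgebra within $2\epsilon$ of $b$.

Fix a tuple $x$ which generates $A$. Let $F$ be the universal C*-algebra generated by a tuple, so that a tuple $b$ in $B$ defines $\hat b:F\to B$. Choose $r_1,r_2,\dots$ in $\ker\hat x$, with dense span and $\|r_l\|\to0$. Put
$$\df(b)=\sup_l\|\hat b(r_l)\|\ ,\qquad\dist(b)=\inf\{\|b-\phi(x)\|:\phi:A\to B\text{ a homomorphism}\}\ ,$$
with $\inf\emptyset=\infty$. The {\em defect} $\df(b)$ vanishes exactly when $b=\phi(x)$ for some $\phi$. It is unchanged by injective homomorphisms, and neither quantity is increased by any homomorphism. Polynomial approximation of the $r_l$ shows that $\df$ is uniformly continuous, with a modulus independent of $B$.

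The first result is due to Oyetunbi and Tikuisis \cite{OT}. We include a proof of the form we need, modeled on \cite[4.1]{Bla}.

\begin{Prop}\label{Uniform}
For each $\epsilon>0$ there is a $\delta(\epsilon)>0$ with the following property. If $\pi:B\to C$ is surjective, and $\phi:A\to B$ and $\psi:A\to C$ satisfy $\|\pi\phi(x)-\psi(x)\|<\delta(\epsilon)$, then $\psi$ has a lift $\bar\psi$ with $\|\bar\psi(x)-\phi(x)\|<\epsilon$.
\end{Prop}

\begin{proof}
Otherwise take counterexamples $\pi_n:B_n\to C_n$, $\phi_n$, $\psi_n$ with $\delta=1/n$. Put $B=\prod B_n$, $I=\prod\ker\pi_n$, $J=\bigoplus B_n$ and $\phi=(\phi_n)$. The homomorphism
$$(\pi_1\phi_1,\dots,\pi_N\phi_N,\psi_{N+1},\psi_{N+2},\dots):A\to B/I$$
agrees with $\phi$ modulo $I+J$. By \cite[2.1]{Bla}, it combines with $\phi$ mod $J$ to give $\theta_N:A\to B/(I\cap J)$. As $N\to\infty$, $\theta_N$ converges to $\phi$ mod $I\cap J$.

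Apply $\ell$-openness to a separable subalgebra of $B$ which contains $\phi(A)$ and whose image contains every $\theta_N(A)$. Then some $\theta_N$ lifts to $(\bar\psi_n):A\to B$. For $n>N$, $\bar\psi_n$ lifts $\psi_n$, and $\|\bar\psi_n(x)-\phi_n(x)\|\to0$. This is a contradiction.
\end{proof}

Repeated use of \ref{Uniform} would let the errors grow. They can be reset after each use, because $\dist$ has a gap in its values. Put $r=\delta(1)/2$.

\begin{Prop}\label{Gap}
For each $\epsilon>0$ there is an $\eta(\epsilon)>0$ such that any tuple with $\df(b)\leq\eta(\epsilon)$ and $\dist(b)<r$ satisfies $\dist(b)<\epsilon$.
\end{Prop}

\begin{proof}
Let $b^n$ be tuples in algebras $B_n$, with $\df(b^n)\to0$ and $\dist(b^n)<r$. They define a homomorphism $A\to\prod B_n/\bigoplus B_n$ which is within $r$, on $x$, of a liftable one. It lifts by \ref{Uniform}, so $\dist(b^n)\to0$.
\end{proof}

Fix $\epsilon_0>0$ with $\epsilon_0<r/2$ and $2\epsilon_0<\delta(r/2)$.

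\begin{Def}
A tuple $b$ is {\em good} if $\df(b)\leq\eta(\epsilon_0)$ and $\dist(b)<r$.
\end{Def}

A good tuple has $\dist(b)<\epsilon_0$. Homomorphic images of good tuples are good, and so are all tuples within some fixed positive distance of a tuple $\phi(x)$.

\begin{Prop}\label{Glue}
Let $\pi_i:B_i\to C$ ($i=0,1$) be homomorphisms, and $b^i$ good tuples in $B_i$ with $\pi_0(b^0)=\pi_1(b^1)$.
\begin{enumerate}
\item[(i)] If $\pi_1$ is surjective, $(b^0,b^1)$ is good in the pullback.
\item[(ii)] In any case, the tuple in the join given by $b^0$, $b^1$ and constant paths is good.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) The defect is the larger of the two defects. Choose $\phi_i$ with $\|\phi_i(x)-b^i\|<\epsilon_0$. By \ref{Uniform}, $\pi_0\phi_0$ has a lift $\phi_1'$ to $B_1$ with $\|\phi_1'(x)-\phi_1(x)\|<r/2$. The homomorphism $(\phi_0,\phi_1')$ shows that $\dist(b^0,b^1)<\epsilon_0+r/2<r$.

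(ii) Apply (i) to the mapping cylinders.
\end{proof}

\section{Producing Finite-Dimensional Representations}

\begin{Thm} {\sc [Descent Theorem]}\label{Descent}
Let $b$ be a tuple in $M_n$. If $b\otimes1$ is good in $M_n\otimes\B(\cH)$, then $b$ is good in $M_n$.
\end{Thm}

\begin{proof}
By \ref{Glue}, the algebras $B$ for which $b\otimes1$ is good in $M_n\otimes B$ form a gluing class. Given $l\geq2$, take $B$ in this class as in \ref{BU}, with $m=ln^2$. Choose $\phi:A\to M_n\otimes B$ with $\|\phi(x)-b\otimes1\|<\epsilon_0$.

Expand $\phi(x_1),\dots,\phi(x_l)$ in a self-adjoint basis of $M_n$. There is a state $\omega$ on $B$ which is multiplicative on the C*-algebra generated by $1$ and the $m$ coefficients. Then $(\id\otimes\omega)\circ\phi$ is a unital completely positive map $A\to M_n$. It is multiplicative on $C^*(1,x_1,\dots,x_l)$ and takes $x$ to within $\epsilon_0$ of $b$. A limit point as $l\to\infty$ is a homomorphism, so $\dist(b)\leq\epsilon_0$.
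\end{proof}

For direct summands, the classical Borsuk--Ulam theorem is enough.

\begin{Prop}\label{Summand}
Let $b$ and $b'$ be tuples in $M_n$ and $M_{n'}$. If $b\oplus b'$ is good in $M_{n+n'}$, then $b$ is good.
\end{Prop}

\begin{proof}
Let $E=M_{n+n'}$ and $p=1\oplus0$. By \ref{Sphere} and \ref{Glue}, the constant tuple $b\oplus b'$ is good in every $E_p^{(k)}$. Given $l$, take $k=lnn'$, and choose $\phi:A\to E_p^{(k)}$ with $\|\phi(x)-b\oplus b'\|<\epsilon_0$. The map
$$z\mapsto\big(p\,\phi(x_j)(z)\,(1-p)\big)_{j\leq l}$$
from $S^{2k+1}$ to $\C^k$ is odd, so it has a zero. Evaluation there gives a homomorphism $A\to E$ under which $x_1,\dots,x_l$ commute with $p$. Take a limit point as $l\to\infty$ and compress by $p$.
\end{proof}

We will use Dadarlat's approximation theorem (\cite{Dad}; see also \cite[\S7.5]{BO}): if $C\subseteq\B(\cH)$ is separable, exact and quasidiagonal, and contains no nonzero compact operator, then every finite subset of $C$ is arbitrarily close in norm to a finite-dimensional C*-subalgebra of $\B(\cH)$.

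\begin{Thm}\label{RFD}
Let $\pi$ be a homomorphism from $A$ onto a nonzero exact quasidiagonal C*-algebra $C$. Then there are finite-dimensional representations $\rho_i$ of $A$ with $\|\rho_i(a)\|\to\|\pi(a)\|$ for all $a\in A$. In particular, if $A$ is exact and quasidiagonal, it is residually finite-dimensional.
\end{Thm}

\begin{proof}
Represent $C$ faithfully on $\cH$ with infinite multiplicity. Dadarlat's theorem gives finite-dimensional unital subalgebras $F_i\subseteq\B(\cH)$ and tuples $b^i$ in $F_i$ with $\|b^i-\pi(x)\|\to0$. Thus $\df(b^i)\to0$, and $b^i$ is good in $\B(\cH)$ for large $i$.

Embed $F_i$ in a matrix algebra $M_{n_i}$. Its representations on $\cH\otimes\cH$ and $\C^{n_i}\otimes\cH$ are unitarily equivalent, since both contain every irreducible representation with infinite multiplicity. So $b^i\otimes1$ is good in $M_{n_i}\otimes\B(\cH)$. By \ref{Descent} and \ref{Gap} there are $\rho_i:A\to M_{n_i}$ with $\|\rho_i(x)-b^i\|\to0$. The conclusion follows for polynomials in $x$, and then for all $a$.
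\end{proof}

Write $\Irr_n(S)$ for the space of irreducible representations of a C*-algebra $S$ on $\C^n$, and $X_n(S)=\Irr_n(S)/U(n)$. Recall that $S$ is {\em subhomogeneous} if its irreducible representations have bounded finite dimension. Suppose the largest dimension is $n$, and let $I$ be the common kernel of the irreducible representations of smaller dimension. By \cite{Fell}, $I$ is the algebra of $U(n)$-equivariant functions in $C_0(\Irr_n(S),M_n)$. Equivalently, it is the section algebra of a locally trivial $M_n$-bundle over $X_n(S)$. We call $I$ the {\em top ideal}.

\begin{Thm}\label{Subhom}
Suppose $A$ is nuclear and quasidiagonal. If $b^i$ are tuples in separable subhomogeneous C*-algebras and $\df(b^i)\to0$, then $\dist(b^i)\to0$.
\end{Thm}

\begin{proof}
By \ref{Gap} it suffices to show that every such tuple of small enough defect is good.

{\em Matrix algebras.} Let $b^i$ be tuples in $M_{n_i}$ with $\df(b^i)\to0$. The Choi--Effros lifting theorem gives asymptotically multiplicative unital completely positive maps $\sigma_i:A\to M_{n_i}$ with $\|\sigma_i(x)-b^i\|\to0$. Let $\sigma_i=V_i^*\rho_i(\cdot)V_i$ be their minimal Stinespring dilations. Since $\|\rho_i(x_j)V_i-V_i\sigma_i(x_j)\|^2=\|\sigma_i(x_j^2)-\sigma_i(x_j)^2\|$, we have
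\begin{equation}\label{eqV}
\sup_j\|\rho_i(x_j)V_i-V_ib^i_j\|\to0\ .
\end{equation}
By \ref{RFD}, $A$ has a faithful representation $\pi$ which is a countable sum of finite-dimensional ones, each repeated infinitely often. By Voiculescu's theorem, $\rho_i\oplus\pi$ is approximately unitarily equivalent to $\pi$. So (\ref{eqV}) can be arranged with $\rho_i=\pi$ and new isometries $V_i$. These have finite rank, so after a small perturbation we can take $\rho_i$ to be a finite partial sum of $\pi$.

Let $c^i$ be the compression of $\rho_i(x)$ to the complement of the range of $V_i$. Then $\|\rho_i(x)-b^i\oplus c^i\|\to0$. For large $i$, $b^i\oplus c^i$ is therefore good, and so is $b^i$ by \ref{Summand}. Thus there is an $\eta$, with $0<\eta\leq\eta(\epsilon_0)$, such that all matrix tuples of defect at most $\eta$ are good.

{\em Equivariant families.} Let $Z$ be the compact space of tuples in $M_n$ of defect at most $\eta$. Let $E_n$ be the algebra of $U(n)$-equivariant continuous functions $Z\to M_n$. We claim that the tuple $t$ in $E_n$ given by $t_j(c)=c_j$ is good.

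Write $c\in Z$ as $\bigoplus c^\alpha\otimes1$, with the $c^\alpha$ irreducible and inequivalent. Choose representations $\rho_\alpha$ with $\|\rho_\alpha(x)-c^\alpha\|<\epsilon_0$. Then $\bigoplus\rho_\alpha\otimes1$ is fixed by the stabilizer of $c$, so it extends to an equivariant family of representations on the orbit of $c$. By the slice theorem \cite{Pal}, some closed invariant neighborhood retracts equivariantly onto the orbit, moving points by less than $r/2$. So the restriction of $t$ to this neighborhood is good. Finitely many such neighborhoods cover $Z$. Restriction to a closed invariant subset is surjective, by Tietze's theorem and averaging, so the claim follows from \ref{Glue}(i).

{\em The general case.} Let $b$ be a tuple of defect at most $\eta$ in a subhomogeneous $S$. We use induction on the largest dimension $n$ of an irreducible representation, starting with $S=0$. Let $I$ be the top ideal. The image of $b$ in $S/I$ is good by induction. Sending $f\in E_n$ to the function $\tau\mapsto f(\tau(b))$ on $\Irr_n(S)$ defines a homomorphism $E_n\to M(I)$. It takes $t$ to the image of $b$, which is therefore good. Finally $S$ is the pullback of $S/I\to M(I)/I\leftarrow M(I)$, so $b$ is good by \ref{Glue}(i).
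\end{proof}

\section{The Converse of the Homotopy Lifting Theorem}

A C*-algebra is {\em locally subhomogeneous} if each finite subset is arbitrarily close to a subhomogeneous C*-subalgebra. Such an algebra is nuclear and quasidiagonal. It remains to bring the dimension of the approximating algebras down to one.

Call a space {\em rim-finite} if every point has arbitrarily small open neighborhoods with finite boundary. This property passes to subspaces, and for separable metrizable spaces it implies covering dimension at most one. The next proof adapts the Toeplitz index argument of \cite{ST} and \cite{End}.

\begin{Prop}\label{Rim}
Let $A$ be as in Section 5, and locally subhomogeneous. Then each $X_n(A)$ is rim-finite.
\end{Prop}

\begin{proof}
Applying \ref{Uniform} to $C([0,1],M_n)\to M_n\oplus M_n$ shows that close representations on $\C^n$ are joined by short paths. So the locally compact metrizable space $X_n(A)$ is locally path-connected. Given $u\in X_n(A)$, choose a connected open neighborhood $U$ and a continuous section $v\mapsto\tau_v\in\Irr_n(A)$ over $U$ with $\|\tau_v(x)-\tau_u(x)\|<r$.

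Suppose $U$ contains a circle, which we identify with $\T$. The section gives $\phi:A\to C(\T,M_n)$. It is surjective, since the $\tau_v$ are irreducible and inequivalent. It is within $r$ of the constant homomorphism $\tau_u$, which lifts to the matrices over the Toeplitz algebra. So $\phi$ has a lift $\pi$ there, by \ref{Uniform}. If $\phi(a)=z1_n$, then $\pi(a)$ is Fredholm of index $-n$. The same holds for a nearby $a'$ in a unital subhomogeneous subalgebra $S$. But $\pi(S)''$ is a finite von Neumann algebra, so the kernel projections of $\pi(a')$ and $\pi(a')^*$ are equivalent in it. The index is then $0$, a contradiction.

So $U$ contains no circle. If $v\in U$ and $v\neq u$, let $w_v$ be an interior point of an arc in $U$ from $u$ to $v$. Then $u$ and $v$ lie in different components $O_v$ and $O_v'$ of $U\setminus\{w_v\}$, since a second arc would produce a circle. Given a compact neighborhood $N\subseteq U$ of $u$, cover $\partial N$ by finitely many of the open sets $O_v'$. The intersection of the interior of $N$ with the corresponding $O_v$ is a neighborhood of $u$ whose boundary lies in the finite set of points $w_v$.
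\end{proof}

A {\em one-dimensional NCCW complex} is an algebra of the form
$$\Big\{(a,f_1,\dots,f_t)\in F\oplus\bigoplus_lC([0,1],M_{n_l}):f_l(0)=\alpha_l(a),\ f_l(1)=\beta_l(a)\Big\}\ ,$$
where $F$ is finite-dimensional and the $\alpha_l,\beta_l$ are unital homomorphisms. These algebras are semiprojective \cite[6.2.2]{ELP}. The following facts are of a familiar kind (cf.\ \cite{End}, \cite{ENST}); we prove the form we need.

\begin{Prop}\label{NCCW}
\begin{enumerate}
\item[(i)] Let $Q$ be separable, unital and subhomogeneous, with every $X_n(Q)$ rim-finite. Given a finite set $\mathcal F\subseteq Q$ and $\epsilon>0$, there are a one-dimensional NCCW complex $P$ and a unital homomorphism $\gamma:P\to Q$ such that each $q\in\mathcal F$ has distance less than $\epsilon$ from $\gamma(P)$.
\item[(ii)] Every closed ideal $J$ of a one-dimensional NCCW complex $P$ is the closure of an increasing union of closed ideals $J_i$ such that each $P/J_i$ is a one-dimensional NCCW complex.
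\end{enumerate}
\end{Prop}

\begin{proof}
(i) Use induction on the largest dimension $n$ of an irreducible representation, starting with $Q=0$ and $P=\C$. Let $I$ be the top ideal. Take $\gamma':P'\to Q/I$ and $p_q\in P'$ with $\gamma'(p_q)$ within $\epsilon$ of the image of $q$, for $q\in\mathcal F$.

The space $X_n(Q)$ is an increasing union of relatively compact open sets $U$ with finite boundary. The corresponding ideals $I_U$ have dense union in $I$. By semiprojectivity, for some such $U$ the map $\gamma'$ has a unital lift $\gamma'':P'\to Q/I_U$ for which the same estimates hold.

Let $K=\overline U$ and $\partial U=\{z_1,\dots,z_s\}$. The bundle is trivial over $K$, since $\dim K\leq1$ and $PU(n)$ is connected. By \cite[2.1]{Bla}, $Q$ is thus the pullback of
$$Q/I_U\to C(\partial U,M_n)\leftarrow C(K,M_n)\ .$$
Let $\theta_i:P'\to M_n$ be $\gamma''$ followed by evaluation at $z_i$. Choose an open cover $V_1,\dots,V_t$ of $K$ and matrices $c_{i,q}$ with $\|c_{i,q}-q(z)\|<\epsilon$ for $z\in V_i$. For $i\leq s$, arrange that $z_i$ lies only in $V_i$ and that $c_{i,q}=\theta_i(p_q)$. After shrinking the cover, no point lies in three of its sets. A subordinate partition of unity then defines a map $h$ from $K$ to the complete graph $\Gamma$ with vertices $v_1,\dots,v_t$, and $h(z_i)=v_i$. Put
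$$P=\{(p,f)\in P'\oplus C(\Gamma,M_n):f(v_i)=\theta_i(p)\text{ for }i\leq s\}\ ,\qquad\gamma(p,f)=(\gamma''(p),f\circ h)\ .$$
Subdividing the intervals of $P'$ at the finitely many points occurring in the $\theta_i$ shows that $P$ is a one-dimensional NCCW complex. If $f_q$ is linear on the edges and $f_q(v_i)=c_{i,q}$, then $\|\gamma(p_q,f_q)-q\|<\epsilon$.

(ii) Let $F_J$ be the quotient of $F$ by the image of $J$. Let $T_l$ be the closure in $[0,1]$ of the set of interior points of the $l$'th interval at which $J$ vanishes. If $T_l$ contains an endpoint, the corresponding boundary map factors through $F_J$. The closed $\frac1i$-neighborhood of $T_l$ is a finite union of intervals, and for large $i$ it contains $0$ or $1$ only if $T_l$ does. Restriction to $F_J$ and these neighborhoods maps $P$ onto a one-dimensional NCCW complex. The kernels increase, and their union is dense in $J$.
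\end{proof}

From now on, algebras and homomorphisms need not be unital.

\begin{Thm} {\sc [Converse of the Homotopy Lifting Theorem]}\label{Converse}
A separable locally subhomogeneous C*-algebra is $\ell$-open if and only if it is semiprojective.
\end{Thm}

\begin{proof}
One direction is \cite[6.2]{Bla}. For the other, adjoin a unit. It suffices to show that a locally subhomogeneous $A$ as in Section 5 is semiprojective in the unital category.

There are unital subhomogeneous subalgebras $S_i\subseteq A$ containing tuples which converge to $x$. The defects of these tuples tend to $0$. By \ref{Subhom} there are homomorphisms $\beta_i:A\to S_i$ with $\|\beta_i(x)-x\|\to0$. The algebra $Q_i=\beta_i(A)$ is subhomogeneous. It is also a quotient of $A$, so each $X_n(Q_i)$ is rim-finite by \ref{Rim}.

By \ref{NCCW}(i) there are one-dimensional NCCW complexes $P_i$, homomorphisms $\gamma_i:P_i\to Q_i\subseteq A$, and tuples $c^i$ in $P_i$ with $\|\gamma_i(c^i)-x\|\to0$. Apply \ref{NCCW}(ii) to $\ker\gamma_i$. Replacing $P_i$ by a suitable quotient, we may assume
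$$\df(c^i)<\df(\gamma_i(c^i))+\tfrac1i\ .$$
So $\df(c^i)\to0$. A second application of \ref{Subhom} gives $\phi_i:A\to P_i$ with $\|\phi_i(x)-c^i\|\to0$. Fix $i$ with $\|\gamma_i\phi_i(x)-x\|<\delta(1)$.

Now let $J$ be the closure of an increasing union of closed ideals $J_n$ in a unital C*-algebra $B$, and $\psi:A\to B/J$ a unital homomorphism. Since $P_i$ is semiprojective, $\psi\gamma_i\phi_i$ has a unital lift to some $B/J_n$. By \ref{Uniform}, $\psi$ lifts to the same $B/J_n$.
\end{proof}

\begin{Thm}\label{Simple}
Let $A$ be a separable simple nuclear C*-algebra in the UCT class, which is stably finite or purely infinite. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is $\ell$-open.
\item[(ii)] $A$ is semiprojective.
\item[(iii)] $A$ is a matrix algebra, or a Kirchberg algebra with finitely generated $K$-theory.
\end{enumerate}
\end{Thm}

\begin{proof}
Enders \cite{EndK} proved that UCT Kirchberg algebras with finitely generated $K$-theory are semiprojective. So (iii) implies (ii), and (ii) implies (i) by \cite[6.2]{Bla}.

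Assume (i). If $A$ is stably finite, it is quasidiagonal by \cite{TWW}. Applying \ref{RFD} to $A^+$ shows that $A$ is residually finite-dimensional, hence a matrix algebra.

Let $A$ be purely infinite, with generating tuple $x$. Apply \ref{Uniform} to $A^+$ and $C([0,1],B)^+\to(B\oplus B)^+$. We get a $\delta>0$ such that homomorphisms $A\to B$ which are within $\delta$ on $x$ are homotopic. By \cite[8.4.13]{Ror} there is a UCT Kirchberg subalgebra $A_1\subseteq A$, with finitely generated $K$-theory, which is within $\delta/4$ of every $x_j$.

Suppose $K_*(A_1)\to K_*(A)$ is not surjective. Let $B$ be the stable UCT Kirchberg algebra with $K_0(B)=K_1(B)=\mathbb Q/\Z$. There is a nonzero $h:K_*(A)\to K_*(B)$ vanishing on the image of $K_*(A_1)$. Since $\mathbb Q/\Z$ is divisible, the UCT identifies $KK(A,B)$ and $KK(A_1,B)$ with the groups of homomorphisms on $K$-theory. By the Kirchberg--Phillips existence and uniqueness theorems \cite[Ch.\ 8]{Ror}, there are embeddings $\phi,\psi:A\to B$ inducing $h$ and $0$, and their restrictions to $A_1$ are approximately unitarily equivalent. A unitary conjugate of $\psi$ is then within $\delta$ of $\phi$ on $x$, hence homotopic to it. This forces $h=0$, a contradiction. So $K_*(A)$ is finitely generated.
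\end{proof}

\begin{Ex}
By \ref{RFD}, a simple exact quasidiagonal C*-algebra is $\ell$-open only if it is a matrix algebra. In particular, the compact operators $\cK$ and the Jiang--Su algebra $\mathcal Z$ are not $\ell$-open, although both are $KK$-equivalent to $\C$.
\end{Ex}

\begin{Ex}
Let $A$ be the universal C*-algebra generated by two isometries with orthogonal ranges. Then \ref{Char} gives a pullback of properly infinite C*-algebras which is not properly infinite. By \cite[2.7]{BRR}, their common quotient is not $K_1$-injective, and we recover the answer obtained in \cite{PI}. In the same way, for any separable simple unital $A\neq\C$ there is a pullback of two algebras containing $A$ unitally which does not itself contain $A$ unitally.
\end{Ex}

The last paragraph of the proof of \ref{Converse} works whenever $\id_A$ approximately factors through semiprojective algebras. What limits the method is \ref{Descent}, whose proof uses that an element of $M_n\otimes B$ has a bounded number of coefficients in $B$. A natural next step toward the full conjecture is therefore:

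\smallskip

Does \ref{Descent} remain true when $M_n$ is replaced by an arbitrary unital C*-algebra?

\end{document}
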